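# The number of C\*-norms on $B(H)\otimes B(H)$, and a dichotomy for $B(H)\otimes A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa and Pisier constructed $\mathfrak c=2^{\aleph_0}$ C\*-norms on the algebraic tensor product of any two non-nuclear von Neumann algebras, and $\mathfrak c$ injective tensor product functors. We raise both numbers to $2^{\mathfrak c}$, which is optimal. We also show that one of the two von Neumann algebras can be replaced by any C\*-algebra without the local lifting property. Consequently, for every C\*-algebra $A$, the algebra $B(H)\otimes A$ has either one C\*-norm or at least $2^{\mathfrak c}$. The same dichotomy holds with the Calkin algebra in place of $B(H)$.

## 1. Introduction

Throughout, $\otimes$ is the algebraic tensor product. We write $\mathbb B=B(\ell_2)$, $\mathbb K$ for the compact operators, $\mathcal Q=\mathbb B/\mathbb K$, and $\Pi=\prod_nM_n$. A C\*-algebra *contains* $\Pi$ if it has a C\*-subalgebra isomorphic to $\Pi$, not necessarily with the same unit. Every non-nuclear von Neumann algebra contains $\Pi$, by Wassermann [Wa]. So does $\mathcal Q$, since it contains $\mathbb B$.

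By Kirchberg [K2], a C\*-algebra $A$ has the local lifting property (LLP) if and only if $\mathbb B\otimes A$ has a unique C\*-norm. We use only this characterization.

A *tensor product functor* assigns a C\*-norm to every $X\otimes Y$ so that tensor products of \*-homomorphisms are contractive. It is *injective* if tensor products of embeddings are isometric, and *symmetric* if the flip is isometric.

### Previous results

Junge and Pisier [JP] proved that $M\otimes N$ has at least two C\*-norms whenever $M$ and $N$ are non-nuclear von Neumann algebras. The best bounds known to me are those of Ozawa and Pisier [OP]:

* There are at least $\mathfrak c$ C\*-norms on every such $M\otimes N$, and on $\mathcal Q\otimes\mathcal Q$.
* There are at least $\mathfrak c$ injective tensor product functors.
* For the particular algebra $\Pi$, there are at least $2^{\mathfrak c}$ C\*-norms on $\Pi\otimes N$. For an arbitrary C\*-algebra $A$, there are at least $\mathfrak c$ on $\Pi\otimes A$ as soon as there are two.

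The arguments for $\Pi$ use its large centre, and Ozawa and Pisier remark that they do not see how to pass from $\Pi$ to $\mathbb B$. In a different direction, Wiersma [Wi] found $\mathfrak c$ norms on many tensor products of group C\*-algebras.

### New results

Call $X\otimes A$ **rich** if it carries C\*-norms $(\alpha_S)_{S\subseteq\mathbb R}$ such that
$$\alpha_S\le\alpha_T\iff S\subseteq T .$$
A rich tensor product has at least $2^{\mathfrak c}$ C\*-norms.

**Theorem A.** *There are symmetric injective tensor product functors $(\alpha_S)_{S\subseteq\mathbb R}$, functorial for completely positive contractions, with the following property. If $X$ and $Y$ contain $\Pi$, then $\alpha_S\le\alpha_T$ on $X\otimes Y$ if and only if $S\subseteq T$. The number of injective tensor product functors is exactly $2^{\mathfrak c}$.*

**Theorem B.** *Let $X$ be a unital C\*-algebra containing $\Pi$, for example a non-nuclear von Neumann algebra. Then $X\otimes A$ is rich for every C\*-algebra $A$ without the LLP.*

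**Theorem C.** *$\mathcal Q\otimes A$ is rich for every non-exact C\*-algebra $A$.*

**Corollary D.** *In each of the following cases, $X\otimes A$ either has a unique C\*-norm or is rich:*

1. *$X$ and $A$ are von Neumann algebras;*
2. *$X$ is an injective von Neumann algebra and $A$ is any C\*-algebra;*
3. *$X=\mathcal Q$ and $A$ is any C\*-algebra.*

*If moreover $X$ and $A$ have cardinality at most $\mathfrak c$, the number of C\*-norms is exactly $1$ or exactly $2^{\mathfrak c}$.*

Thus there are exactly $2^{\mathfrak c}$ C\*-norms on $\mathbb B\otimes\mathbb B$, on $\mathcal Q\otimes\mathcal Q$, and on $M\otimes N$ for all non-nuclear von Neumann algebras with separable preduals. Theorem B also applies to separable $A$, such as $C^*_\lambda(\mathbb F_2)$ and, by Ioana [Io] and Roydor [Ro], $C^*(\mathbb F_2\times\mathbb F_2)$. I do not know whether the dichotomy holds when $X$ is a non-injective von Neumann algebra and $A$ has the LLP.

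Theorem A is proved by an explicit construction in Section 3. Theorem B is proved independently in Sections 4 and 5, and its main step is Proposition 5. Section 6 contains the remaining proofs.

## 2. Preliminaries

We write cp, ccp and ucp for completely positive, contractive cp and unital cp. We use the following standard facts freely (see [BO]):

* Arveson's extension theorem and the properties of multiplicative domains;
* tensor products of ccp maps are ccp for both $\min$ and $\max$;
* $\max$ preserves short exact sequences.

We also use the following theorems.

**(T1)** (Kirchberg [K3]; [BO, §13.2].) $B(H)\otimes_{\min}C^*(\mathbb F_\infty)=B(H)\otimes_{\max}C^*(\mathbb F_\infty)$ for every $H$.

**(T2)** (Kirchberg [K1].) $A$ is exact if and only if the natural map $(\mathbb B\otimes_{\min}A)/(\mathbb K\otimes_{\min}A)\to\mathcal Q\otimes_{\min}A$ is isometric.

**(T3)** (Connes [Co], Effros–Lance [EL]; see [BO, §§3.8, 9.3].) If a von Neumann algebra $P\subseteq B(K)$ is the range of a ucp projection on $B(K)$, then the product map $P\otimes P'\to B(K)$ is min-continuous.

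For a self-adjoint element $z$ of a unital C\*-algebra, put $\nu(z)=\|z_-\|$. This is the least $c\ge0$ with $z\ge-c$, and ccp maps do not increase it. If $J$ is a closed ideal with approximate unit $(u_i)$, then
$$\nu\big((1-u_i)z(1-u_i)\big)\ge\nu(z+J),\qquad \lim_i\nu\big((1-u_i)z(1-u_i)\big)=\nu(z+J).\tag{1}$$
Indeed, $(1-u_i)z(1-u_i)$ lifts $z+J$. It also dominates $-(1-u_i)z_-(1-u_i)$, whose norm tends to $\|z_-+J\|$.

Fix infinite sets $s_r\subseteq\mathbb N$, $r\in\mathbb R$, with pairwise finite intersections, and free ultrafilters $\omega_r\ni s_r$. Then $s_r\notin\omega_t$ for $t\ne r$.

Let $X$ and $A$ be unital. A functional $f$ on $X\otimes A$ is *positive* if $f(v^*v)\ge0$ for all $v$. Such an $f$ has a GNS representation $\sigma_f$ by bounded operators, so it extends to a positive functional on $X\otimes_{\max}A$.

**Lemma 1.** *Let $X,A$ be unital. Suppose there are positive functionals $f_r$ on $X\otimes A$ and self-adjoint $y_r\in X\otimes A$, for $r\in\mathbb R$, such that*

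* *$y_r\ge0$ in $X\otimes_{\min}A$;*
* *$f_r(y_r)<0$;*
* *$f_t(v^*y_rv)\ge0$ for all $v\in X\otimes A$ and all $t\ne r$.*

*Then $X\otimes A$ is rich.*

*Proof.* Put $\alpha_S(x)=\max\{\|x\|_{\min},\ \sup_{t\in S}\|\sigma_{f_t}(x)\|\}$. These are C\*-norms, increasing in $S$. The element $y_r$ is positive in the $\alpha_S$-completion if and only if $r\notin S$. If $\alpha_S\le\alpha_T$, then positivity for $\alpha_T$ implies positivity for $\alpha_S$, so $S\subseteq T$. ∎

The next lemma reduces Theorems B and C to separable unital $A$.

**Lemma 2.** *Let $X$ be unital.*

(a) *If $A$ is non-unital and $X\otimes A^+$ is rich, then $X\otimes A$ is rich.*

(b) *If $A$ is unital, every countable subset of $A$ lies in a separable unital C\*-subalgebra $A_0$ such that $X\otimes A$ is rich whenever $X\otimes A_0$ is.*

*Proof.* (a) Let $\chi:A^+\to\mathbb C$ be the canonical character, $(e_i)$ an approximate unit of $A$, and $\alpha$ a C\*-norm on $X\otimes A^+$. The closure $J$ of $X\otimes A$ is an ideal of $X\otimes_\alpha A^+$, with quotient $X$ and approximate unit $(1\otimes e_i)$. The natural map $X\otimes_\alpha A^+\to X\oplus M(J)$ is injective, so
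$$\alpha(x)=\max\Big\{\|(\mathrm{id}\otimes\chi)(x)\|,\ \sup_i\alpha\big(x(1\otimes e_i)\big)\Big\}.$$
Hence $\alpha\le\beta$ on $X\otimes A$ implies $\alpha\le\beta$ on $X\otimes A^+$.

(b) This is a Löwenheim–Skolem argument. Consider finite systems of inequalities $\|p_j(x_1,\dots,x_k)\|<t_j$, where the $t_j$ are rational and the $p_j$ are noncommutative \*-polynomials. By adjoining solutions in countably many rounds, we obtain a countable unital $\mathbb Q(i)$-\*-subalgebra $\mathcal A\subseteq A$ containing the given set, such that every system with coefficients in $\mathcal A$ that is solvable in $A$ is solvable in $\mathcal A$. Let $A_0$ be its closure.

For each finite $F\subseteq A$ and rational $\varepsilon>0$ there is then a map $h_{F,\varepsilon}:F\to\mathcal A$ with these properties:

* $\|h_{F,\varepsilon}(a)\|<\|a\|+\varepsilon$ for $a\in F$;
* $\|h_{F,\varepsilon}(a)-a\|<\varepsilon$ for $a\in F\cap\mathcal A$;
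* all relations $a+b=c$, $ab=c$, $a^*=b$ that hold in $F$ are preserved up to $\varepsilon$.

Extend these maps by zero, and let $\mathcal U$ be an ultrafilter refining the order filter on the pairs $(F,\varepsilon)$. We obtain a \*-homomorphism from $A$ into the norm ultrapower $(A_0)_{\mathcal U}$ which is the diagonal embedding on $A_0$.

For a C\*-norm $\alpha$ on $X\otimes A_0$, the formula $b\otimes a\mapsto(b\otimes h_{F,\varepsilon}(a))_{\mathcal U}$ therefore defines a \*-homomorphism $j_\alpha:X\otimes A\to(X\otimes_\alpha A_0)_{\mathcal U}$. The C\*-norm $\hat\alpha(x)=\max\{\|x\|_{\min},\|j_\alpha(x)\|\}$ extends $\alpha$, and $\alpha\le\beta$ implies $\hat\alpha\le\hat\beta$. So $\alpha\mapsto\hat\alpha$ is an order embedding. ∎

## 3. Proof of Theorem A

As in [OP, §2], we distinguish norms using matrix models of a free group and ultrafilters. To obtain functors we must also allow composition with arbitrary cp maps. Lemma 4 shows that the norms remain distinct when we do so.

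Fix $n\ge3$ and let $G$ be the free group on $g_1,\dots,g_n$. Let $\lambda,\rho$ be its left and right regular representations. Put $L=\lambda(G)''$, so that $L'=\rho(G)''$. We need the following known facts.

**(T4)** (Haagerup–Thorbjørnsen [HT]; Collins–Male [CM].) There are representations $\pi_m:G\to U(N_m)$ such that $\|\pi_m(x)\|\to\|\lambda(x)\|$ for all $x\in\mathbb C[G]$, and $\operatorname{tr}\pi_m(g)\to0$ for $g\ne e$. Here $\operatorname{tr}$ is the normalized trace.

**(T5)** $C^*_\lambda(G)$ is exact [BO, Ch. 5], and $\|\sum_i\lambda(g_i)\|=2\sqrt{n-1}$ [AO].

**(T6)** (Haagerup [Ha].) For $\varepsilon>0$, the formula $\rho(g)\mapsto e^{-\varepsilon|g|}\rho(g)$ defines a normal ucp map $P_\varepsilon$ on $L'$, and $P_\varepsilon\to\mathrm{id}$ pointwise weakly as $\varepsilon\to0$. If $x$ is supported on words of length $j$, then $\|\rho(x)\|\le(j+1)\|x\|_2$.

By the last inequality, the expansion of $P_\varepsilon(b)$ according to word length converges in norm. Hence $P_\varepsilon(L')\subseteq C^*_\rho(G)$.

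### Choice of the matrix models

Replacing $\pi_m$ by $\pi_m\oplus\bar\pi_m$ and changing basis, we may assume that all $\pi_m(g)$ are real matrices. Write $\sigma\times\sigma'$ for the representation $(g,h)\mapsto\sigma(g)\otimes\sigma'(h)$ of $G\times G$.

By (T4), $(\pi_m)$ defines a \*-homomorphism $C^*_\lambda(G)\to\prod M_{N_m}/\bigoplus M_{N_m}$. If $C^*(\sigma(G))$ is exact, tensoring with it gives
$$\limsup_m\|(\sigma\times\pi_m)(x)\|\le\|(\sigma\times\lambda)(x)\|,\qquad x\in\mathbb C[G\times G].\tag{2}$$
This applies to $\sigma=\lambda$ and to finite-dimensional $\sigma$.

Let $(w_j)$ be an $\ell_1$-dense sequence in $\mathbb C[G\times G]$. Choose a subsequence of $(\pi_m)$ recursively so that, after relabelling, for $j\le l<m$ both
$$\|(\pi_l\times\lambda)(w_j)\|\quad\text{and}\quad\|(\pi_l\times\pi_m)(w_j)\|$$
are less than $\|(\lambda\times\lambda)(w_j)\|+1/l$. The first requirement can be met by (2) with $\sigma=\lambda$ and the two legs interchanged. The second can then be met by (2) with $\sigma=\pi_l$. By density and symmetry,
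$$\limsup_{l,m\to\infty,\ l\ne m}\|(\pi_l\times\pi_m)(x)\|\le\|(\lambda\times\lambda)(x)\|,\qquad x\in\mathbb C[G\times G].\tag{3}$$

Fix $c$ with $2\sqrt{n-1}<c<n$. By (3), Fell absorption and (T5), after discarding finitely many terms we have
$$\Big\|\sum_i\pi_l(g_i)\otimes\pi_m(g_i)\Big\|\le c\qquad(l\ne m).\tag{4}$$

Put $\mathcal D=\prod_mM_{N_m}$. For infinite $s\subseteq\mathbb N$, let $\pi_s=\bigoplus_{l\in s}\pi_l$ and $D_s=C^*(\pi_s(G))$. We view $D_s$ inside $\mathcal D$ by extending by zero. We claim that
$$\limsup_{m\to\infty,\ m\notin s}\|(\pi_s\times\pi_m)(x)\|\le\|(\pi_s\times\lambda)(x)\|.\tag{5}$$
The norm on the left is $\sup_{l\in s}\|(\pi_l\times\pi_m)(x)\|$. For large $l$ use (3), noting that $\pi_s$ weakly contains $\lambda$. For each of the finitely many remaining $l$ use (2). This proves (5).

### The functors

Let $\omega$ be a free ultrafilter on $\mathbb N$, and let $H_\omega$ be the Hilbert space ultraproduct of the spaces $L^2(M_{N_m},\operatorname{tr})$. The algebra $\mathcal D$ acts on $H_\omega$ by left multiplication. This action commutes with the representation $R$ of $G$ given by $R(g)(\xi_m)=(\xi_m\pi_m(g)^*)$.

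By (T4), $V\delta_g=(\pi_m(g))_m$ defines an isometry $V:\ell_2(G)\to H_\omega$, and $R(g)V=V\rho(g)$. Hence
$$\Phi_\omega(b)=V^*bV$$
is a ucp map $\mathcal D\to L$. Let $U\delta_g=\delta_{g^{-1}}$ and put $\Phi'_\omega=U\Phi_\omega(\cdot)U:\mathcal D\to L'$. If $s\in\omega$, then
$$\Phi_\omega(\pi_s(g))=\lambda(g),\qquad\Phi'_\omega(\pi_s(g))=\rho(g).\tag{6}$$
We use the same symbols for the matrix amplifications of these maps.

On $\mathbb C^k\otimes\ell_2(G)\otimes\mathbb C^k$, let $M_k(L)$ act on the first two legs and $M_k(L')$ on the last two. These actions commute. Fix free ultrafilters $\omega,\omega'$. For unital C\*-algebras $X,Y$, let $\mathcal C(X,Y)$ be the set of functionals on $X\otimes Y$ of the form
$$f(a\otimes b)=\big\langle\Phi_\omega(\theta(a))\,\Phi'_{\omega'}(\theta'(b))\,\xi,\ \xi\big\rangle,\tag{7}$$
where $k\ge1$, the maps $\theta:X\to M_k(\mathcal D)$ and $\theta':Y\to M_k(\mathcal D)$ are cp, and $\xi\in\mathbb C^k\otimes\ell_2(G)\otimes\mathbb C^k$.

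If $v=\sum_{i\le p}a_i\otimes b_i$, then $f(v^*\cdot v)$ is again of the form (7), with data
$$a\mapsto[\theta(a_i^*aa_j)]_{i,j},\qquad b\mapsto[\theta'(b_i^*bb_j)]_{i,j},\qquad\sum_ie_i\otimes\xi\otimes e_i .$$
Every functional (7) is nonnegative at $1$, because a product of commuting positive operators is positive. Hence every $f\in\mathcal C(X,Y)$ is positive. Define the C\*-seminorm
$$\beta_{\omega,\omega'}(x)=\sup_{f\in\mathcal C(X,Y)}\|\sigma_f(x)\|.$$
Since $\mathcal C(X,Y)$ is stable under $f\mapsto f(v^*\cdot v)$, for $\kappa\ge0$ we have
$$\beta_{\omega,\omega'}(x)\le\kappa\iff f(x^*x)\le\kappa^2f(1)\ \text{ for all }f\in\mathcal C(X,Y).\tag{8}$$

**Lemma 3.** *For the seminorms $\beta=\beta_{\omega,\omega'}$, tensor products of ccp maps are contractive, and tensor products of unital embeddings are isometric.*

*Proof.* Let $T:X\otimes Y\to X_1\otimes Y_1$ be a tensor product of ccp maps, and let $f\in\mathcal C(X_1,Y_1)$. Then $f\circ T\in\mathcal C(X,Y)$. The Schwarz inequality in the maximal tensor products gives
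$$f(T(x)^*T(x))\le f(T(x^*x))\le\beta(x)^2f(T(1))\le\beta(x)^2f(1).$$
So $T$ is contractive, by (8). If $T$ comes from unital embeddings, every member of $\mathcal C(X,Y)$ extends to a member of $\mathcal C(X_1,Y_1)$, because $M_k(\mathcal D)$ is injective. Now (8) gives the reverse inequality. ∎

For arbitrary $X,Y$, define $\beta_{\omega,\omega'}$ by restriction from $X^+\otimes Y^+$, where a new unit is always adjoined. This agrees with the earlier definition for unital algebras, by Lemma 3 applied to the ccp maps $X\to X^+\to X$ and $Y\to Y^+\to Y$. Since ccp maps extend to ucp maps between unitizations, Lemma 3 now holds for all ccp maps and all embeddings.

**Lemma 4.** *If $s$ is infinite and $s\notin\omega$, then $\beta_{\omega,\omega'}\le\|\cdot\|_{\min}$ on $D_s\otimes Y$ for every unital $Y$.*

*Proof.* By (8), it suffices to show that each $f$ as in (7) is min-bounded, since it then extends to a positive functional on $D_s\otimes_{\min}Y$. We may assume that $\theta=(\theta_m)_m$ is contractive. Consider
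$$\Gamma:D_s\otimes L'\to B(\mathbb C^k\otimes\ell_2(G)),\qquad\Gamma(d\otimes b)=\Phi_\omega(\theta(d))(1\otimes b).$$

Let $x=\sum_gd_g\otimes\rho(g)$ be a finite sum with $d_g\in\pi_s(\mathbb C[G])$. Then $\Gamma(x)$ is the compression of $\sum_g\theta(d_g)(1\otimes R(g))$ by $1\otimes V$. Since $\pi_m$ is real, right multiplication by $\pi_m(g)^*$ on $L^2(M_{N_m})\cong\mathbb C^{N_m}\otimes\mathbb C^{N_m}$ is $1\otimes\pi_m(g)$. Using (5) and $\mathbb N\setminus s\in\omega$, we get
$$\|\Gamma(x)\|\le\lim_{m\to\omega}\Big\|\sum_g\theta_m(d_g)\otimes\pi_m(g)\Big\|\le\lim_{m\to\omega}\Big\|\sum_gd_g\otimes\pi_m(g)\Big\|\le\|x\|_{\min}.$$
By density, $\Gamma$ is min-contractive on $D_s\otimes C^*_\rho(G)$.

For any $x\in D_s\otimes L'$, the operator $\Gamma(x)$ is the weak limit of $\Gamma((\mathrm{id}\otimes P_\varepsilon)(x))$. So $\Gamma$ is min-contractive on all of $D_s\otimes L'$.

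Finally, let $\varphi_{ij}:Y\to L'$ be the matrix entries of $\Phi'_{\omega'}\circ\theta'$. They are completely bounded. Writing $\xi=\sum_j\xi_j\otimes e_j$, we have
$$f(x)=\sum_{i,j\le k}\big\langle\Gamma\big((\mathrm{id}\otimes\varphi_{ij})(x)\big)\xi_j,\xi_i\big\rangle .$$
Hence $f$ is min-bounded. ∎

### End of the proof

Split each $s_r$ into disjoint infinite sets $s_r^1,s_r^2$, and choose free ultrafilters $\omega_r^j\ni s_r^j$. Put $\beta_r=\beta_{\omega_r^1,\omega_r^2}$ and
$$\alpha_S(x)=\max\Big\{\|x\|_{\min},\ \sup_{t\in S}\beta_t(x),\ \sup_{t\in S}\beta_t(\operatorname{flip}x)\Big\}.$$
By Lemma 3, these are symmetric injective tensor product functors, functorial for ccp maps. They increase with $S$. Consider
$$x_r=\sum_{i=1}^n\pi_{s_r^1}(g_i)\otimes\pi_{s_r^2}(g_i)\in D_{s_r^1}\otimes D_{s_r^2}.$$

Suppose $r\in S$. In (7) for $\beta_r$, take $k=1$, $\xi=\delta_e$, and the inclusions for $\theta,\theta'$. By (6), $f(1)=1$ and $f(x_r)=n$. So $\alpha_S(x_r)=n$.

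Suppose $r\notin S$. For $t\in S$, neither $s_r^1$ nor $s_r^2$ belongs to $\omega_t^1$. By Lemma 4 and (4), $\alpha_S(x_r)=\|x_r\|_{\min}\le c<n$.

If $X$ and $Y$ contain $\Pi$, they contain $\mathcal D$. By injectivity, the values $\alpha_S(x_r)$ are the same when computed in $X\otimes Y$. Hence $\alpha_S\le\alpha_T$ on $X\otimes Y$ forces $S\subseteq T$.

For the upper bound, note that every tensor lies in a tensor product of separable subalgebras, and these embed in $\mathbb B$. So an injective functor is determined by its norm on $\mathbb B\otimes\mathbb B$, a set of cardinality $\mathfrak c$. There are therefore at most $\mathfrak c^{\mathfrak c}=2^{\mathfrak c}$ injective functors. ∎

## 4. A consequence of the failure of the LLP

For a unital C\*-algebra $D\subseteq B(H)$, let $D\otimes_{\rm el}A$ be the closure of $D\otimes A$ in $B(H)\otimes_{\max}A$. This is the "enveloping left" tensor product of [KPTT]. By Arveson's theorem, every ccp map $D\to D'$ induces a ccp map $D\otimes_{\rm el}A\to D'\otimes_{\rm el}A$. In particular, the norm does not depend on the embedding of $D$, and inclusions $D\subseteq D'$ induce isometric inclusions. Put
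$$J(D)=\ker\big(D\otimes_{\rm el}A\to D\otimes_{\min}A\big).$$
Then $J(D)\subseteq J(D')$ whenever $D\subseteq D'$.

The next proposition says that if $A$ fails the LLP, then the el-norm fails to pass to some quotient, and it fails on an element that is positive for $\min$.

**Proposition 5.** *Let $A$ be a separable unital C\*-algebra without the LLP. There are a surjective \*-homomorphism $\pi:W\to P$ of unital C\*-algebras, a self-adjoint $y\in W\otimes A$, and a state $\phi$ on $W\otimes_{\rm el}A$ such that*

1. *$y\ge0$ in $W\otimes_{\min}A$;*
2. *$(\pi\otimes\mathrm{id})(y)\ge0$ in $P\otimes_{\rm el}A$;*
3. *$\phi$ vanishes on $(\ker\pi)\otimes A$, and $\phi(y)=-2$.*

Step 1 below adapts the construction of existentially closed models. The algebra $W$ in Step 3 is a familiar device from Kirchberg's theory of QWEP algebras.

*Proof.* **Step 1: a state that gains nothing from extensions.** A *pair* $(D,f)$ consists of a unital C\*-algebra $D$ and a state $f$ on $D\otimes_{\rm el}A$. An *extension* of $(D,f)$ is a pair $(D',f')$ such that $D\subseteq D'$ unitally and $f'$ extends $f$.

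Since $A$ fails the LLP, there is a separable unital $D_0\subseteq\mathbb B$ with $J(D_0)\ne0$. Choose a state $f_0$ on $D_0\otimes_{\rm el}A$ whose restriction to $J(D_0)$ has norm one.

A *test* over $D$ is a finite family $\mathbf v=(v_i,w_i)_{i\le k}$ of pairs of elements of $D\otimes A$. For an extension $(D',f')$ of $(D,f)$, put
$$N(\mathbf v,f')=\sup\Big\{\Big|\sum_if'\big(v_i^*(d\otimes1)w_i\big)\Big|:\ d\in D',\ \|d\|\le1\Big\}.$$
This number is at most $\sum_i\|v_i\|_{\rm el}\|w_i\|_{\rm el}$, and it does not decrease under further extension. It is el-continuous in the entries of $\mathbf v$, uniformly in $(D',f')$.

We claim that $(D_0,f_0)$ has a separable extension $(D,f)$ such that
$$N(\mathbf v,f')=N(\mathbf v,f)\quad\text{for all tests }\mathbf v\text{ over }D\text{ and all extensions }(D',f')\text{ of }(D,f).\tag{9}$$

We build a chain of separable pairs $(D_m,f_m)$. At stage $m$ we are given a test $\mathbf v$ over $D_m$. We choose an extension $(D_{m+1},f_{m+1})$ for which $N(\mathbf v,f_{m+1})$ is within $2^{-m}$ of its supremum over all extensions of $(D_m,f_m)$. It can be chosen separable, because a single element $d$ nearly attains the value of $N$.

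Each time a $D_m$ is constructed, fix a countable el-dense subset of $D_m\otimes A$. By the usual bookkeeping, arrange that every test with entries in one of these subsets is treated at infinitely many stages.

Let $D$ be the inductive limit of the $D_m$. The $f_m$ define a state $f$ on $D\otimes_{\rm el}A$. Every extension of $(D,f)$ extends each $(D_m,f_m)$, so (9) holds for the tests that were treated. By uniform continuity it holds for all tests.

Let $(K,\sigma,\xi)$ be the GNS triple of $f$. The space $K$ is separable. Write $\sigma(d\otimes a)=\sigma_1(d)\sigma_2(a)$, and put $P=\sigma_1(D)''$. The closed span of $\sigma(J(D))K$ is invariant under $\sigma$. It contains $\xi$, because $f$ has norm one on $J(D)\supseteq J(D_0)$. Hence
$$\sigma(J(D))K\ \text{ spans a dense subspace of }K.\tag{10}$$

**Step 2: the representation $\mu:P\otimes A\to B(K)$, $\mu(p\otimes a)=p\,\sigma_2(a)$, is not el-continuous.** Suppose it is. By Arveson's theorem it extends to a ucp map $\tilde\mu:B(K)\otimes_{\max}A\to B(K)$, and $P\otimes A$ lies in the multiplicative domain of $\tilde\mu$. Put $E(T)=\tilde\mu(T\otimes1)$. Then $E$ is a ucp map on $B(K)$ that fixes $P$ pointwise.

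Embed $D$ in $D'=D\oplus B(K)$ by $d\mapsto(d,\sigma_1(d))$, and put
$$f'(x)=\big\langle\tilde\mu\big((\mathrm{pr}_2\otimes\mathrm{id})(x)\big)\xi,\xi\big\rangle .$$
Then $(D',f')$ is an extension of $(D,f)$. For $v,w\in D\otimes A$, the multiplicative domain property gives
$$f'\big(v^*((d,T)\otimes1)w\big)=\langle E(T)\sigma(w)\xi,\sigma(v)\xi\rangle .$$
So (9) says that
$$\sup_{T\in B(K),\,\|T\|\le1}\Big|\sum_i\langle E(T)\eta_i,\zeta_i\rangle\Big|=\sup_{d\in D,\,\|d\|\le1}\Big|\sum_i\langle\sigma_1(d)\eta_i,\zeta_i\rangle\Big|$$
for all finite families $\eta_i,\zeta_i$ in $\sigma(D\otimes A)\xi$. By density the same holds for all finite families in $K$.

Thus every weak-operator continuous functional that vanishes on $P$ also vanishes on $E(B(K))$. By Hahn–Banach, $E(B(K))\subseteq P$. So $E$ is a ucp projection onto $P$. Since $\sigma_2(A)\subseteq P'$, (T3) shows that $\sigma$ is min-continuous. Then $\sigma(J(D))=0$, contradicting (10).

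**Step 3: lifting $P$.** Let $W$ be the C\*-algebra of bounded sequences $(d_m)$ in $D$ for which $\sigma_1(d_m)$ converges \*-strongly. Let $\pi:W\to P$ send a sequence to this limit. It is a \*-homomorphism, and it is onto by Kaplansky's density theorem and the separability of $K$. We view $D\subseteq W$ as the constant sequences.

The representation $\tau=\mu\circ(\pi\otimes\mathrm{id})$ of $W\otimes A$ is the pointwise strong limit of the el-contractions $\sigma\circ(\mathrm{ev}_m\otimes\mathrm{id})$. So it extends to a representation $\tau$ of $W\otimes_{\rm el}A$, and this representation extends $\sigma$.

Let $J'$ be the kernel of the surjection $W\otimes_{\rm el}A\to P\otimes_{\rm el}A$. By Step 2, $\tau(J')\ne0$. By (10), $\tau(J(W))K$ spans a dense subspace of $K$. Hence $\tau(J')\tau(J(W))\ne0$, and therefore
$$\tau\big(J'\cap J(W)\big)\ne0 .$$

The seminorm $\gamma(x)=\max\{\|x\|_{\min},\|(\pi\otimes\mathrm{id})(x)\|_{\rm el}\}$ is continuous on $W\otimes_{\rm el}A$ and vanishes on $J'\cap J(W)$. By density, there is $x\in W\otimes A$ with $\|\tau(x)\|>\gamma(x)$. The element $y=\gamma(x)^21-x^*x$ satisfies conditions 1 and 2, and some vector state $\phi$ of $\tau$ has $\phi(y)<0$. Rescaling $y$ gives condition 3. ∎

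## 5. Proof of Theorem B

The norms will come from matrix-valued maps that are only asymptotically defined on $A$. Tensor norms built from asymptotic representations were introduced by Manuilov and Thomsen [MT]. Proposition 5 lets us choose these maps, together with tensors, so that each map detects only its own tensor.

Failure of the LLP is witnessed by some $x\in\mathbb B\otimes A$ with $\|x\|_{\max}>\|x\|_{\min}$. This inequality persists when we pass to $A^+$, in which $A$ is an ideal. It also persists in any subalgebra containing the coefficients of $x$. By Lemma 2, we may therefore assume that $A$ is separable and unital.

### Notation

Let $C=C^*(\mathbb F_\infty)\subseteq B(K_0)$. Let $q:C\to A$ be a surjective \*-homomorphism, $I$ its kernel, and $(e_j)_{j\ge1}$ an approximate unit of $I$. Let $\Psi_j$ be the set of ccp maps
$$\psi:C\to M_N,\qquad\psi(c)=V^*(1-e_j)\,c\,(1-e_j)V,$$
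where $N\ge1$ and $V:\mathbb C^N\to K_0$ is an isometry.

Fix a dense sequence $(c_i)$ in $C$. For a unital C\*-algebra $D$ and $z\in D\otimes C$, abbreviate $(\mathrm{id}\otimes\psi)(z)$ to $\psi(z)$ and $(\mathrm{id}\otimes q)(z)$ to $q(z)$. Put
$$z^{[k]}=\big[(1\otimes c_i^*)\,z\,(1\otimes c_{i'})\big]_{i,i'\le k}\in M_k(D)\otimes C .$$
If $q(z)$ is el-positive, then so is $q(z^{[k]})$, because $M_k(D)\otimes_{\rm el}A=M_k(D\otimes_{\rm el}A)$.

**Lemma 6.** *Let $z\in D\otimes C$ be self-adjoint, and compute $\nu(q(z))$ in $D\otimes_{\rm el}A$. The numbers $\sup_{\psi\in\Psi_j}\nu(\psi(z))$ are all at least $\nu(q(z))$, and they converge to it as $j\to\infty$.*

*Proof.* Let $D\subseteq B(H)$. The supremum equals $\nu\big((1-1\otimes e_j)\,z\,(1-1\otimes e_j)\big)$, computed in $B(H)\otimes_{\min}C$. The closure of $B(H)\otimes I$ is an ideal of this algebra with approximate unit $(1\otimes e_j)$. By (T1) and exactness of $\max$, the quotient is $B(H)\otimes_{\max}A$. Now apply (1). ∎

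### The inductive construction

Take $W,P,\pi,y,\phi$ from Proposition 5. Choose a self-adjoint $z\in W\otimes C$ with $q(z)=y$, and put $z_\infty=(\pi\otimes\mathrm{id})(z)$.

We construct integers $j(m)\ge m$, maps $\psi_m\in\Psi_{j(m)}$, and ccp maps $\theta_m:W\to M_{d_m}$ such that the elements $z_m=(\theta_m\otimes\mathrm{id})(z)$ satisfy
$$\nu(\psi_m(z_m))>1,\tag{11}$$
$$\nu\big(\psi_m(z_l^{[m]})\big)<1/m\qquad\text{for all }l\in\mathbb N\cup\{\infty\},\ l\ne m.\tag{12}$$

Suppose the data with indices less than $m$ have been chosen. For $l<m$, the element $q(z_l)=(\theta_l\otimes\mathrm{id})(y)$ is positive in $M_{d_l}(A)$, by condition 1 of Proposition 5. The element $q(z_\infty)$ is el-positive, by condition 2. By Lemma 6 we can choose $j(m)\ge m$ so that *every* $\psi\in\Psi_{j(m)}$ satisfies
$$\nu\big(\psi(z_l^{[m]})\big)<1/m\qquad\text{for }l<m\text{ and for }l=\infty .$$

Next let $u$ run through an approximate unit of $\ker\pi$, and put $z_u=((1-u)\otimes1)\,z\,((1-u)\otimes1)$. For $k<m$, applying (1) in a matrix algebra over $W$ gives
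$$\lim_u\nu\big(\psi_k(z_u^{[k]})\big)=\nu\big(\psi_k(z_\infty^{[k]})\big)<1/k .$$
Fix $u$ such that $\nu(\psi_k(z_u^{[k]}))<1/k$ for all $k<m$.

By condition 3, $\phi(q(z_u))=\phi(y)=-2$. So $\nu(q(z_u))\ge2$ in $W\otimes_{\rm el}A$. By Lemma 6 there is $\psi_m\in\Psi_{j(m)}$ with $\nu(\psi_m(z_u))>1$.

Represent $W$ faithfully on a Hilbert space $H$. The last inequality survives compression to a suitable finite-dimensional subspace of $H$, say the range of an isometry $V_m:\mathbb C^{d_m}\to H$. Put
$$\theta_m(w)=V_m^*(1-u)\,w\,(1-u)V_m .$$
Then (11) holds. Compression does not increase $\nu$, so $\nu(\psi_k(z_m^{[k]}))<1/k$ for $k<m$. This completes the induction.

### The norms

Since $X$ contains $\Pi$, there is an embedding $\iota:\prod_mM_{d_m}\to X$. Compressing by $\iota(1)$ and using Arveson's theorem, we find ucp maps $E_m:X\to M_{d_m}$ such that $E_m\circ\iota$ is the $m$-th coordinate map.

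Let $\psi_m$ take values in $M_{N_m}$. By (11) there are states $h_m$ on $M_{d_m}\otimes M_{N_m}$ with $h_m(\psi_m(z_m))<-1$. For $r\in\mathbb R$, define a positive contractive functional on $X\otimes_{\min}C$ by
$$F_r=\lim_{m\to\omega_r}h_m\circ(E_m\otimes\psi_m).$$
For $c\in I$ we have $\|\psi_m(c)\|\to0$, because $j(m)\ge m$. So $F_r$ vanishes on $X\otimes I$ and induces a positive functional $f_r$ on $X\otimes A$.

Define a ccp map $\Theta_r:W\to X$ by $\Theta_r(w)=\iota\big((1_{s_r}(l)\,\theta_l(w))_l\big)$. Put
$$Z_r=(\Theta_r\otimes\mathrm{id})(z)\in X\otimes C,\qquad y_r=q(Z_r)=(\Theta_r\otimes\mathrm{id})(y)\in X\otimes A .$$
We check the hypotheses of Lemma 1. The element $y_r$ is min-positive because $y$ is. Since $s_r\in\omega_r$,
$$f_r(y_r)=\lim_{m\to\omega_r}h_m(\psi_m(z_m))\le-1 .$$

Now let $t\ne r$ and $v=\sum_{i\le k}b_i\otimes c_i\in X\otimes C$. If $m\ge k$ and $m\notin s_r$, then (12) gives $\psi_m(Z_r^{[k]})\ge-1/m$. Multiplying by the column $(b_i\otimes1)_i$ on the right and by its adjoint on the left, we get
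$$\psi_m(v^*Z_rv)\ge-\frac1m\sum_ib_i^*b_i\otimes1 .$$
These $m$ form a set in $\omega_t$, so $F_t(v^*Z_rv)\ge0$. Such $v$ are dense in $X\otimes_{\min}C$, so this inequality holds for all $v\in X\otimes C$. Hence $f_t(v^*y_rv)\ge0$ for all $v\in X\otimes A$. By Lemma 1, $X\otimes A$ is rich. ∎

## 6. The Calkin algebra and the dichotomy

### Proof of Theorem C

Here we obtain the analogue of (12) only for $l>m$. The terms with $l<m$ are made negligible by using rapidly growing multiplicities.

Let $p_j\uparrow1$ be finite-rank projections in $\mathbb B$. Write $\dot x$ for the image in $\mathcal Q\otimes A$ of $x\in\mathbb B\otimes A$. By (T2) there is $x\in\mathbb B\otimes A$ with
$$\|\dot x\|_{\min}<\lim_j\big\|((1-p_j)\otimes1)\,x\,((1-p_j)\otimes1)\big\|_{\min},$$
since the right side is the norm of $x$ modulo $\mathbb K\otimes_{\min}A$. Both sides are unchanged if $A$ is replaced by $A^+$ or by a subalgebra containing the coefficients of $x$. By Lemma 2, we may assume that $A$ is separable and unital.

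A suitable positive multiple $y$ of $\|\dot x\|_{\min}^21-x^*x$ satisfies
$$\dot y\ge0\ \text{ in }\mathcal Q\otimes_{\min}A,\qquad\nu(y+\mathbb K\otimes_{\min}A)=2 .$$
Fix a dense sequence $(c_i)$ in $A$, and use the notations $z^{[k]}$ and $\psi(z)$ of Section 5 with $A$ in place of $C$. Put $y(j)=((1-p_j)\otimes1)\,y\,((1-p_j)\otimes1)$. By (1),
$$\nu(y(j))\ge2,\qquad\lim_j\nu\big(\psi(y(j))\big)=\lim_j\nu\big(\psi(y(j)^{[k]})\big)=0\tag{13}$$
for every $k$ and every ucp map $\psi$ from $A$ to a matrix algebra.

Represent $A$ faithfully on a Hilbert space $K_0$, and proceed recursively. At stage $l$, use (13) to choose $j(l)\ge l$ with $\nu(\psi_m(y(j(l))^{[m]}))<1/m$ for all $m<l$. Since $\nu(y(j(l)))\ge2$, there are compressions $\theta_l:\mathbb B\to M_{d_l}$ and $\psi_l:A\to M_{N_l}$, to finite-dimensional subspaces of $(1-p_{j(l)})\ell_2$ and $K_0$ respectively, such that $\nu((\theta_l\otimes\psi_l)(y))>1$. The elements $z_l=(\theta_l\otimes\mathrm{id})(y)$ then satisfy
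$$\nu(\psi_m(z_m))>1,\qquad\nu\big(\psi_m(z_l^{[m]})\big)<1/m\quad(l>m).\tag{14}$$

Choose positive integers $L_m\ge m\sum_{l<m}d_lL_l$, and let
$$H=\bigoplus_m\mathbb C^{d_m}\otimes\mathbb C^{L_m}.$$
Identify $\mathcal Q$ with $B(H)/K(H)$. Let $R_m$ be the projection onto the first $m-1$ summands. Let $E_m:B(H)\to M_{d_m}$ be compression to the $m$-th summand, followed by the normalized partial trace over $\mathbb C^{L_m}$. For $b\in B(H)$,
$$\|E_m(b^*R_mb)\|\le\frac{\operatorname{Tr}(b^*R_mb)}{L_m}\le\frac{\|b\|^2}m.\tag{15}$$

Choose states $h_m$ on $M_{d_m}\otimes M_{N_m}$ with $h_m(\psi_m(z_m))<-1$. The state
$$F_r=\lim_{m\to\omega_r}h_m\circ(E_m\otimes\psi_m)$$
on $B(H)\otimes_{\min}A$ vanishes on $K(H)\otimes A$. So it induces a positive functional $f_r$ on $\mathcal Q\otimes A$.

Let $Z_r\in B(H)\otimes A$ be block diagonal, with blocks $z_l\otimes1_{L_l}$ for $l\in s_r$ and zero blocks elsewhere. Let $y_r$ be its image in $\mathcal Q\otimes A$. We check the hypotheses of Lemma 1.

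For every ucp map $\psi$ from $A$ to a matrix algebra, (13) gives $\nu(\psi(z_l))\to0$. So $\psi(Z_r)$ is positive modulo the compact operators. Such maps $\psi$ detect positivity in $\mathcal Q\otimes_{\min}A$, so $y_r$ is min-positive. As before, $f_r(y_r)\le-1$.

Finally, let $t\ne r$ and $v=\sum_{i\le k}b_i\otimes c_i$, and put $\kappa=\|y^{[k]}\|_{\min}$. Let $m\ge k$ with $m\notin s_r$. The blocks of $\psi_m(Z_r^{[k]})$ with index $l>m$ are at least $-1/m$, by (14). Those with $l<m$ are at least $-\kappa$, and the $m$-th block is zero. Therefore
$$\psi_m(v^*Z_rv)\ge-\sum_ib_i^*\Big(\frac1m+\kappa R_m\Big)b_i\otimes1 .$$
By (15),
$$h_m\big((E_m\otimes\psi_m)(v^*Z_rv)\big)\ge-\frac{1+\kappa}m\sum_i\|b_i\|^2 .$$
Hence $F_t(v^*Z_rv)\ge0$, and by density this holds for all $v\in B(H)\otimes A$. By Lemma 1, $\mathcal Q\otimes A$ is rich. ∎

### Proof of Corollary D

1. If $X$ or $A$ is nuclear, the norm is unique. Otherwise both contain $\Pi$, and Theorem A applies.

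2. If $X$ is nuclear, the norm is unique. Suppose $A$ has the LLP. Then the el-norm on $X\otimes A$ equals $\min$, because it can be computed on separable subalgebras of $X$, and these embed in $\mathbb B$. It also equals $\max$, because $X$ is injective. So the norm is again unique. In the remaining case Theorem B applies.

3. If $A$ is exact and has the LLP, then
$$\mathcal Q\otimes_{\max}A=\frac{\mathbb B\otimes_{\max}A}{\mathbb K\otimes_{\max}A}=\frac{\mathbb B\otimes_{\min}A}{\mathbb K\otimes_{\min}A}=\mathcal Q\otimes_{\min}A .$$
Otherwise Theorem B or Theorem C applies.

If $|X|,|A|\le\mathfrak c$, there are at most $\mathfrak c^{\mathfrak c}=2^{\mathfrak c}$ real-valued functions on $X\otimes A$. This gives the last assertion. ∎
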